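# The areal Mahler measure of an arbitrary linear form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lalín, Nair, Ringeling and Roy expressed the areal Mahler measure of $x+y+k$ through the classical Mahler measure. We extend their theorem to every linear form, in any number of variables and with arbitrary coefficients. The difference of the two measures is an explicit combination of moments of the Deninger regions, and this expression is unique. In two variables we obtain an areal Cassaigne–Maillot formula, answering a question of Lalín and Roy. In three variables the difference consists of volumes and complete elliptic integrals. We also extend the known formula for $(1+x)(1+y)+kz$ to any number of factors.

## 1. Introduction

For a nonzero polynomial $P$ in $n$ variables, the Mahler measure $\mathrm m(P)$ is the mean of $\log|P|$ over the unit torus $\mathbb T^n$. Pritsker's areal Mahler measure $\mathrm m_{\mathbb D}(P)$ is its mean over the unit polydisc $\mathbb D^n$. All integrals over tori use Haar probability measure, and $\mathrm i=\sqrt{-1}$.

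### 1.1 Known results

Pritsker [P] proved that, for $a>0$,
$$
\mathrm m_{\mathbb D}(ax+w)=\begin{cases}\log a+\frac12\left(|w|^2/a^2-1\right),&|w|\le a,\\ \log|w|,&|w|\ge a.\end{cases}\tag{1}
$$

Cassaigne and Maillot [M] evaluated $\mathrm m(ax+by+c)$ for all coefficients, in terms of the Bloch–Wigner dilogarithm. Lalín and Roy [LR] computed $\mathrm m_{\mathbb D}(x+y+1)$ and $\mathrm m_{\mathbb D}(x+y+\sqrt2)$. They asked for an areal Cassaigne–Maillot formula, remarking that it "seems to be quite difficult to obtain such a formula for the areal Mahler measure in full generality".

To my knowledge, the best result towards this is the main theorem of Lalín, Nair, Ringeling and Roy [LNRR]: for $0\le k\le2$,
$$
\mathrm m_{\mathbb D}(x+y+k)=\mathrm m(x+y+k)-\frac{k\sqrt{4-k^2}\,(10+k^2)+(8-16k^2)\arccos(k/2)}{16\pi}.\tag{2}
$$
Their second theorem is a similar formula for $(1+x)(1+y)+kz$. They observe that both formulas involve the volume of a Deninger cycle.

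There are three other related works. Tang and Zhang [TZ] treat the different family $\prod(1+x_j)+z\prod(1-x_j)$. Borwein, Straub and Vignat [BSV] study short random walks with unit steps in higher dimensions, and in $\mathbb R^4$ these correspond to areal measures of linear forms with equal coefficients. Lundqvist [L] computes the second derivatives, with respect to the coefficients, of the classical measure of a linear form in three variables.

### 1.2 New results

Both measures of a linear form depend only on the absolute values of its coefficients, so we take the coefficients positive.

If three positive numbers are not the sides of a nondegenerate triangle, we use the following convention: the area is $0$, the angle opposite the largest side is $\pi$, and the other two angles are $0$.

**Theorem 1 (areal Cassaigne–Maillot formula).** *Let $a,b,c>0$. Let $\Delta$ be the area of the triangle with sides $a,b,c$, and let $\alpha,\beta$ be the angles opposite $a,b$. Then*
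$$
\mathrm m_{\mathbb D}(ax+by+c)=\mathrm m(ax+by+c)+\frac1{4\pi}\left(\frac{b^2+2c^2-2a^2}{a^2}\,\alpha+\frac{a^2+2c^2-2b^2}{b^2}\,\beta-\frac{5a^2+5b^2+c^2}{a^2b^2}\,\Delta\right).
$$
*For algebraic $a,b,c$, the difference $\mathrm m_{\mathbb D}-\mathrm m$ is transcendental if and only if $\Delta\ne0$.*

For $a=b=1$ and $c=k\le 2$ we have $\alpha=\beta=\arccos(k/2)$ and $\Delta=k\sqrt{4-k^2}/4$, which gives (2).

For the general theorem, fix $n\ge2$ and put
$$
L=a_0+a_1x_1+\dots+a_nx_n,\qquad I=\{0,\dots,n\},\qquad u_j=a_j^2 .
$$

*Deninger moments.* For $j\in I$ let
$$
\Omega_j=\Big\{x\in\mathbb T^I:\ \Big|\sum_{l\ne j}a_lx_l\Big|<a_j\Big\}.
$$
Given $S\subseteq I$ with $|S|=2p+1$, write $S=\{j\}\sqcup A\sqcup B$ with $|A|=|B|=p$, and set
$$
v_S=\int_{\Omega_j}\ \prod_{l\in A}a_lx_l\prod_{l\in B}a_l\bar x_l .
$$
Lemma 5 shows that this does not depend on the choices. In particular $v_j:=v_{\{j\}}$ is the volume of $\Omega_j$. For $j\ge1$, the number $1-v_j$ is the volume of the Deninger cycle of $L$ with respect to $x_j$, in the sense of [LNRR].

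*Coefficients.* An *admissible walk* is a sequence $S_0,\dots,S_{n+1}$ of subsets of $I$ with $S_0=\{1,\dots,n\}$ and $S_n\ne\emptyset$, in which each step inserts or deletes one element. Put $\ell_r=(|S_r|+n-r)/2$. The step leaving $S_r$ has weight $u_j/\ell_r$ if it deletes $j$, and weight $1/\ell_r$ if it is an insertion. The weight of a walk is the product of the weights of its steps. Define
$$
R_S=\frac1{2u_1\cdots u_n}\sum_{\text{admissible walks ending at }S}\text{weight}\quad\in\ \mathcal R:=\mathbb Q[u_0^{\pm1},\dots,u_n^{\pm1}].
$$

*Bergman weights.* Let $\mu_0$ be Haar measure on $\mathbb T$. For an integer $q\ge1$ let $\mu_q=\frac q\pi(1-|x|^2)^{q-1}dA$ on $\mathbb D$. For $\nu\in\mathbb Z_{\ge0}^I$ put
$$
\mathrm m_\nu=\mathbb E\log\Big|\sum_{j\in I}a_jX_j\Big|,
$$
where the $X_j$ are independent with laws $\mu_{\nu_j}$. By rotation invariance, $\mathrm m_{(0,\dots,0)}=\mathrm m(L)$ and $\mathrm m_{(0,1,\dots,1)}=\mathrm m_{\mathbb D}(L)$. The choice $\nu=(1,\dots,1)$ covers forms without constant term.

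**Theorem 2 (all linear forms).** *Let $n\ge2$.*

*(a) For all $a_0,\dots,a_n>0$,*
$$
\mathrm m_{\mathbb D}(L)=\mathrm m(L)+\sum_{j=1}^n\rho_jv_j+\sum_{|S|\ge3\text{ odd}}R_Sv_S,\qquad \rho_j=\frac{2u_0+u_1+\dots+u_n-3u_j}{4u_j}.
$$

*(b) For every $\nu\in\mathbb Z_{\ge0}^I$ there are effectively computable $R_S^\nu\in\mathcal R$ such that, for all positive coefficients,*
$$
\mathrm m_\nu=\mathrm m(L)+\sum_{|S|\text{ odd}}R^\nu_Sv_S .
$$

*(c) As functions on $\mathbb R_{>0}^I$, the measure $\mathrm m(L)$ and the $2^n$ moments $v_S$ are linearly independent over $\mathbb C(u_0,\dots,u_n)$. Hence the formulas in (a) and (b) are unique. Moreover $R_S\neq0$ for every $S$ of odd size at least $3$, so none of these moments can be omitted from (a).*

**Theorem 3 (three variables).** *Let $n=3$, $e_1=u_1+u_2+u_3$ and $e_2=u_1u_2+u_1u_3+u_2u_3$. Then*
$$
R_{123}=\frac{3e_1^2+24e_2+11e_1u_0+u_0^2}{72\,u_1u_2u_3},\qquad R_{023}=\frac{41e_1-34u_1+8u_0}{72\,u_2u_3},
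$$
*and $R_{013},R_{012}$ follow by symmetry. The corresponding moments are complete elliptic integrals, possibly degenerate. Namely, if $I=\{i,j,l,h\}$ and $q_{il}(w)=4u_iu_l-(w-u_i-u_l)^2$, then*
$$
v_{\{i,j,l\}}=-\frac1{4\pi^2}\int_{q_{il}>0,\ q_{jh}>0}\frac{w+u_j-u_h}{w}\sqrt{\frac{q_{il}(w)}{q_{jh}(w)}}\;dw .\tag{3}
$$

We also extend the second theorem of [LNRR]. For $n\ge1$ and $k>0$ let
$$
Q=(1+x_1)\cdots(1+x_n)+kz,\qquad Y=|(1+x_1)\cdots(1+x_n)| .
$$
For $j\ge0$ put
$$
\Lambda_j=\frac1{j!}\int_{\mathbb T^n\cap\{Y>k\}}\log^j(Y/k),\qquad \Lambda_{-j}=\Big(-k\frac d{dk}\Big)^j\Lambda_0 .
$$
Thus $\Lambda_0$ is the volume of the Deninger cycle, and $\Lambda_1=\mathrm m(Q)-\log k$ by Jensen's formula. We will see that $\Lambda_{-1}$ solves a hypergeometric equation. Define
$$
\gamma_j=\frac j{2^{j+2}}+\frac1{2^{2j+3}},\qquad \Theta(s)=\sum_{j=0}^{2n-1}\gamma_js^{j-n},\qquad \tau(s)=\Big(\frac{4(s+1)}{s+2}\Big)^n .
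$$
Let $\sum_{j=0}^{n-1}p_js^j$ be the polynomial part of the rational function $\frac12\left(\frac38\right)^n\frac{s^n}{s-2}-\tau(s)\Theta(s+2)$.

**Theorem 4.** *For $0<k<2^n$,*
$$
\begin{aligned}
\mathrm m_{\mathbb D}(Q)=\mathrm m(Q)&+\frac12\Big(\frac{(3/2)^n}{k^2}-1\Big)(1-\Lambda_0)+k^2\sum_{j=0}^{n-1}\gamma_{n-1-j}\Lambda_j\\
&+\sum_{j=1}^n\Big(\gamma_{n-1+j}k^2+p_{j-1}-\binom nj\frac{(3/2)^n}{2k^2}\Big)\Lambda_{-j}.
\end{aligned}
$$
*For $k\ge2^n$ the formula holds with every $\Lambda_j$ replaced by $0$.*

Bessel integrals for random walks go back to Kluyver [K]. Their use for moments is due to Broadhurst [Br]; see also [BSV]. Reducing such integrals by integration by parts is a standard technique. Here we apply it to all $2^{n+1}$ products of $J_0$ and $J_1$ at once. Standard facts about Bessel functions are taken from [W].

## 2. Bessel integrals

In Sections 2–5, $N=n+1\ge3$. For $S\subseteq I$ put
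$$
b_S(t)=\prod_{j\in S}a_jJ_1(a_jt)\prod_{j\notin S}J_0(a_jt),\qquad M_S(z)=\int_0^\infty t^{z-1}b_S(t)\,dt .
$$
Since $b_S(t)=O(t^{-N/2})$ at infinity, the integral converges absolutely for $0<\operatorname{Re}z<N/2$. It continues meromorphically to $\operatorname{Re}z<N/2$ by
$$
M_S(z)=\sum_{h\ge0}\frac{[t^h]b_S}{z+h}+\int_1^\infty t^{z-1}b_S(t)\,dt,\tag{4}
$$
where $[t^h]$ denotes a Taylor coefficient.

The identities $J_0'=-J_1$ and $J_1'(y)=J_0(y)-J_1(y)/y$ give
$$
b_S'=-\frac{|S|}t\,b_S+\sum_{j\in S}u_jb_{S\setminus j}-\sum_{j\notin S}b_{S\cup j}.
$$
For $0<z<1/2$ we have $\int_0^\infty(t^zb_S)'\,dt=0$. Therefore
$$
(|S|-z)\,M_S(z)=\sum_{j\in S}u_jM_{S\setminus j}(z+1)-\sum_{j\notin S}M_{S\cup j}(z+1).\tag{5}
$$
By continuation, (5) holds for $\operatorname{Re}z<1/2$.

**Lemma 5.** *If $|S|=2p+1$, then $v_S=(-1)^pM_S(1)$. Moreover $\sum_{j\in I}v_j=1$.*

*Proof.* Write $S=\{j\}\sqcup A\sqcup B$. For $\varepsilon>0$ and $w\in\mathbb C$ put
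$$
\chi_\varepsilon(w)=\int_0^\infty a_jJ_1(a_jt)J_0(|w|t)e^{-\varepsilon t^2}dt .
$$
By Fourier inversion in the plane, $\chi_\varepsilon$ is the convolution of the indicator of $\{|w|<a_j\}$ with a Gaussian probability density. So $0\le\chi_\varepsilon\le1$, and as $\varepsilon\to0$ it tends to that indicator away from the circle $|w|=a_j$.

Take $w=\sum_{l\ne j}a_lx_l$. Since $n\ge2$, the function $|w|^2$ is real analytic and nonconstant on the torus. Hence $\{|w|=a_j\}$ is a null set.

The monomial $\xi=\prod_Aa_lx_l\prod_Ba_l\bar x_l$ is invariant under simultaneous rotation of the variables. Also
$$
\int_{\mathbb T}e^{\mathrm iy\operatorname{Re}x}=J_0(y),\qquad\int_{\mathbb T}x^{\pm1}e^{\mathrm iy\operatorname{Re}x}=\mathrm iJ_1(y).
$$
It follows that
$$
\int_{\mathbb T^I}\xi\,J_0(t|w|)=\int_{\mathbb T^I}\xi\,e^{\mathrm it\operatorname{Re}w}=(-1)^p\prod_{l\in S\setminus j}a_lJ_1(a_lt)\prod_{l\notin S}J_0(a_lt).
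$$
Thus $\int\xi\,\chi_\varepsilon(w)=(-1)^p\int_0^\infty b_S(t)e^{-\varepsilon t^2}dt$. Dominated convergence on both sides gives the first claim. Finally, $\sum_jv_j=-\int_0^\infty b_\emptyset'\,dt=1$. ∎

Now let $X=\sum a_jX_j$ as in the definition of $\mathrm m_\nu$, and put $Z_\nu(s)=\mathbb E|X|^{-s}$. For $0<s<1$ we have $\sup_w\int_{\mathbb T}|w+x|^{-s}<\infty$. Averaging over the argument of $X_0$ therefore gives $Z_\nu(s)\le C_s\,\mathbb E|a_0X_0|^{-s}<\infty$. Since $X$ is bounded, $Z_\nu$ is analytic near $0$, and
$$
Z_\nu(s)=1-s\,\mathrm m_\nu+O(s^2).\tag{6}
$$

The Fourier transform of $\mu_q$ is the radial function $\psi_q(y)=q!\,(2/y)^qJ_q(y)$. Hence $\mathbb EJ_0(t|X|)=\prod_j\psi_{\nu_j}(a_jt)$. For $y>0$ and $0<s<1/2$, Weber's integral converges absolutely and gives
$$
y^{-s}=\kappa(s)\int_0^\infty t^{s-1}J_0(yt)\,dt,\qquad \kappa(s)=\frac{2^{1-s}\Gamma(1-s/2)}{\Gamma(s/2)}=s+O(s^2).
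$$
By Fubini's theorem,
$$
Z_\nu(s)=\kappa(s)\int_0^\infty t^{s-1}\prod_{j\in I}\psi_{\nu_j}(a_jt)\,dt\qquad(0<s<1/2).\tag{7}
$$
In particular $Z_0(s)=\kappa(s)M_\emptyset(s)$.

## 3. Proof of Theorem 2(a) and (b)

**Part (a).** Take $\nu=(0,1,\dots,1)$ and $S_0=\{1,\dots,n\}$. Then (7) reads
$$
Z_\nu(s)=\frac{2^n\kappa(s)}{u_1\cdots u_n}\,M_{S_0}(s-n).
$$
Apply (5) $n$ times. The result is a sum over walks $S_0,\dots,S_n$. At $S_r$ the argument is $z=s-n+r$, so we divide by $|S_r|-z=2\ell_r-s$. Deleting $j$ contributes a factor $u_j$, and an insertion contributes a factor $-1$.

Exactly $n!$ walks end at $S_n=\emptyset$, namely those consisting only of deletions. With $H_n=1+\frac12+\dots+\frac1n$, their total contribution is
$$
Z_0(s)\prod_{\ell=1}^n\frac{2\ell}{2\ell-s}=1+s\Big(\frac{H_n}2-\mathrm m(L)\Big)+O(s^2).
$$

To every other walk apply (5) once more. This produces the admissible walks, and all their denominators are nonzero at $s=0$. An admissible walk ending at a set of size $2p+1$ has $p+1$ insertions. By Lemma 5, these walks contribute
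$$
\frac{2^ns}{u_1\cdots u_n}\sum_{\text{admissible walks}}\frac{(-1)^{p+1}\,\text{weight}}{2^{n+1}}\,M_{S_{n+1}}(1)+O(s^2)=-s\sum_{|S|\text{ odd}}R_Sv_S+O(s^2).
$$
Comparing with (6) and using $\sum v_j=1$, we obtain
$$
\mathrm m_{\mathbb D}(L)=\mathrm m(L)+\sum_{j\in I}\Big(R_{\{j\}}-\frac{H_n}2\Big)v_j+\sum_{|S|\ge3\text{ odd}}R_Sv_S.\tag{8}
$$

It remains to identify the coefficient of $v_j$. Consider the open cone $a_j>\sum_{l\ne j}a_l$. There $\Omega_j$ is the whole torus, and $\Omega_l$ is empty for $l\ne j$. So $v_j=1$ and every other $v_S$ vanishes. By Jensen's formula, $\mathrm m(L)=\log a_j$ on this cone.

If $j=0$, then $\mathrm m_{\mathbb D}(L)=\log a_0$ by the mean value property. If $j\ge1$, then (1) gives
$$
\mathrm m_{\mathbb D}(L)-\log a_j=\frac12\Big(\frac{u_0+\frac12\sum_{l\ne0,j}u_l}{u_j}-1\Big)=\rho_j .
$$
Laurent polynomials that agree on an open set are equal. Hence the coefficient of $v_j$ in (8) is $0$ for $j=0$ and $\rho_j$ for $j\ge1$. ∎

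**Part (b).** The Bessel recurrence reads $\psi_{q+1}(y)=4q(q+1)y^{-2}\big(\psi_q(y)-\psi_{q-1}(y)\big)$. It gives a finite expansion
$$
\prod_j\psi_{\nu_j}(a_jt)=\sum_{d,S}c_{d,S}\,t^{-d}b_S(t),
$$
with $c_{d,S}\in\mathcal R$, $d\ge0$ and $d\equiv|S|\pmod2$. Split (7) at $t=1$ and integrate the series termwise on $(0,1)$. The negative powers of $t$ cancel in the total, so (4) gives
$$
Z_\nu(s)=\kappa(s)\sum c_{d,S}M_S(s-d).
$$

Applying (5) $d$ times expresses $M_S(s-d)$ through the $M_T(s)$ with $|T|$ even. Apply (5) once more to those with $T\neq\emptyset$. Every denominator used is a positive integer minus $s$. Therefore
$$
Z_\nu(s)=c(s)Z_0(s)+\kappa(s)\sum_{|S|\text{ odd}}c_S(s)M_S(1+s),
$$
where $c$ and the $c_S$ are regular at $0$, with Taylor coefficients in $\mathcal R$. Letting $s\to0$ gives $c(0)=1$. The terms of order $s$ then give
$$
\mathrm m_\nu=\mathrm m(L)-c'(0)-\sum_{|S|\text{ odd}}c_S(0)M_S(1).
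$$
Now apply Lemma 5, writing $c'(0)=c'(0)\sum_jv_j$. ∎

## 4. Two and three variables

**Proof of Theorem 1.** Take $n=2$ and $(a_0,a_1,a_2)=(c,a,b)$. The walks have the following total weights.

- After one step: $u_1/2$ at $\{2\}$, $u_2/2$ at $\{1\}$, and $1/2$ at $I$.
- After two steps: $(2u_1+2u_2+u_0)/4$ at $\{1,2\}$, $3u_1/4$ at $\{0,2\}$, and $3u_2/4$ at $\{0,1\}$.

From each of the last three sets, the insertion leading to $I$ has weight $1$. Hence
$$
R_I=\frac{5a^2+5b^2+c^2}{8a^2b^2}.
$$

Write $I=\{j,l,h\}$ and $x_l/x_h=-e^{\mathrm i\varphi}$ with $|\varphi|\le\pi$. Then
$$
|a_lx_l+a_hx_h|^2=u_l+u_h-2a_la_h\cos\varphi .
$$
So, up to a null set, $\Omega_j$ is given by $|\varphi|<\theta_j$, where $\theta_j$ is the angle opposite $a_j$. With our convention this includes the degenerate cases. Therefore
$$
v_j=\frac{\theta_j}\pi,\qquad v_I=-\frac{a_la_h\sin\theta_j}\pi=-\frac{2\Delta}\pi .
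$$
Substituting in Theorem 2(a) gives the formula.

Let $a,b,c$ be algebraic and put $\eta=\mathrm m_{\mathbb D}-\mathrm m$. If $\Delta=0$, then $\eta\in\{0,\rho_1,\rho_2\}$ is algebraic. If $\Delta\ne0$, then
$$
\rho_1\alpha+\rho_2\beta-\eta\pi=2R_I\Delta
$$
is a nonzero algebraic number. The numbers $\mathrm i\alpha,\mathrm i\beta,\mathrm i\pi$ are logarithms of algebraic numbers. By Baker's theorem [Ba, Ch. 2], a nonzero linear combination of such logarithms with algebraic coefficients is transcendental. So $\eta$ is not algebraic. ∎

**Proof of Theorem 3.** The table lists the total weights that we need after $r$ steps, up to permutation of $1,2,3$.

| $r$ | set | total weight |
|---|---|---|
| 1 | $23$ | $u_1/3$ |
| 1 | $0123$ | $1/3$ |
| 2 | $1$ | $u_2u_3/3$ |
| 2 | $123$ | $e_1/6+u_0/9$ |
| 2 | $023$ | $5u_1/18$ |
| 3 | $23$ | $u_1(15e_1-12u_1+7u_0)/36$ |
| 3 | $01$ | $11u_2u_3/18$ |
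| 3 | $0123$ | $(4e_1+u_0)/18$ |
| 4 | $123$ | $(3e_1^2+24e_2+11e_1u_0+u_0^2)/36$ |
| 4 | $023$ | $u_1(41e_1-34u_1+8u_0)/36$ |

Dividing the last two rows by $2u_1u_2u_3$ gives $R_{123}$ and $R_{023}$.

For (3), put $x_i/x_l=-e^{\mathrm i\varphi}$ and $w=|a_ix_i+a_lx_l|^2=u_i+u_l-2a_ia_l\cos\varphi$. Let $\theta(w)$ be the angle opposite $a_j$ in the triangle with sides $a_j,a_h,\sqrt w$. As in the previous proof, the set of $x_h$ for which $x\in\Omega_j$ has measure $\theta(w)/\pi$. The function $\theta$ is absolutely continuous, so integration by parts gives
$$
v_{\{i,j,l\}}=-\frac{a_ia_l}{\pi^2}\int_0^\pi\theta(w)\cos\varphi\,d\varphi=\frac1{2\pi^2}\int_{q_{il}>0}\sqrt{q_{il}(w)}\;\theta'(w)\,dw .
$$
Here we used $2a_ia_l\sin\varphi=\sqrt{q_{il}(w)}$.

Where $q_{jh}<0$, the angle $\theta$ is locally constant. Where $q_{jh}>0$, we have $\cos\theta=(w+u_h-u_j)/(2a_h\sqrt w)$, and hence
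$$
\theta'(w)=-\frac{w+u_j-u_h}{2w\sqrt{q_{jh}(w)}} .
$$
This proves (3). ∎

**Example.** The three-variable analogue of (2) is, for every $k>0$,
$$
\mathrm m_{\mathbb D}(x+y+z+k)=\mathrm m(x+y+z+k)+\frac{3k^2}2v_1+\frac{99+33k^2+k^4}{72}v_{123}+\frac{89+8k^2}{24}v_{023}.
$$
At $k=1$, Lemma 5 gives $v_1=1/4$, and (3) gives $v_{123}=v_{023}=-1/\pi^2$. With Smyth's evaluation of $\mathrm m(1+x+y+z)$, recalled in [LR], we get
$$
\mathrm m_{\mathbb D}(1+x+y+z)=\frac{7\zeta(3)}{2\pi^2}+\frac38-\frac{53}{9\pi^2}.
$$
This single value belongs to the equal-step setting of [BSV], and we do not claim it as new.

## 5. Proof of Theorem 2(c)

**Nonvanishing.** Let $|S|\ge3$ be odd, and obtain $S'$ by deleting one element of $S$. Then $|S'\triangle S_0|$ is at most $n+1$ and is congruent to $n$ modulo $2$. So some walk of length exactly $n$ joins $S_0$ to $S'$. It extends to an admissible walk ending at $S$. All weights are positive, so $R_S\ne0$.

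**Independence.** The idea is to examine the singularity along the wall $a_0=a_1+\dots+a_n$.

Every $f\in\mathbb C[a_0,\dots,a_n]$ can be written uniquely as $f=\sum_Sf_S(u)\,a_S$, where $a_S=\prod_{j\in S}a_j$ and the $f_S$ are polynomials. Put
$$
B_f=\sum_S\mathrm i^{|S|}f_Sb_S,\qquad M_f=\sum_S\mathrm i^{|S|}f_SM_S,\qquad Wf=\sum_S|S|f_Sa_S,\qquad\lambda=\sum_{j\in I}a_j .
$$
Since $\lambda a_S=\sum_{j\in S}u_ja_{S\setminus j}+\sum_{j\notin S}a_{S\cup j}$, relation (5) becomes
$$
M_{Wg}(z)-zM_g(z)=M_{\mathrm i\lambda g}(z+1).
$$
For an integer $d\ge-1$, let $\Phi_d(f)$ be the constant term of the Laurent expansion of $M_f$ at $z=-d$. It is a function of $a\in\mathbb R_{>0}^I$. Taking constant terms at $z=-d-1$ and using (4), we get
$$
\Phi_d(\mathrm i\lambda g)=\Phi_{d+1}\big((W+d+1)g\big)-[t^{d+1}]B_g .\tag{9}
$$
The last term is a polynomial in $a$.

**Lemma 6.** *Let $d\ge-1$. If $\Phi_d(f)$ is $C^\infty$ on $\mathbb R_{>0}^I$, then $\lambda$ divides $f$.*

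*Proof.* By (4), $\Phi_d(f)$ differs from $\int_1^\infty t^{-d-1}B_f\,dt$ by an entire function of $a$. Fix $a_1,\dots,a_n>0$ and let $a_0=a_1+\dots+a_n-\delta$ with $\delta$ near $0$. Put
$$
\omega=d+1+N/2\ge3/2,\qquad r=\lceil\omega\rceil-1,\qquad \sigma(y)=\int_1^\infty t^{-\omega}e^{\mathrm iyt}dt .
$$

For $q=0,1$, Hankel's expansion gives
$$
J_q(y)=(2\pi y)^{-1/2}\sum_{\epsilon=\pm1}(-\mathrm i\epsilon)^qe^{\mathrm i\epsilon(y-\pi/4)}+O(y^{-3/2}),
$$
and each derivative of the remainder is also $O(y^{-3/2})$. Multiplying out,
$$
B_f(t)=t^{-N/2}\sum_{\epsilon\in\{\pm1\}^I}C_\epsilon(a)\,f(\epsilon_0a_0,\dots,\epsilon_na_n)\,e^{\mathrm it\,\epsilon\cdot a}+E(t).
$$
Here each $C_\epsilon$ is smooth and nowhere zero, and $\partial_\delta^hE=O(t^{h-1-N/2})$. Since $r<\omega$, the contribution of $E$ to the integral is $C^r$ in $\delta$.

The function $\sigma$ is $C^{r-1}$ on $\mathbb R$ and smooth away from $0$. At $\delta=0$, the product $\epsilon\cdot a$ vanishes only for $\epsilon=\pm(-1,1,\dots,1)$. So the hypothesis implies that
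$$
c_+(\delta)\sigma(\delta)+c_-(\delta)\sigma(-\delta)\tag{10}
$$
is $C^r$ near $0$. Here $c_\pm$ are smooth, and $c_+(0)$ is a nonzero multiple of $f(-a_1-\dots-a_n,a_1,\dots,a_n)$.

For $\delta\ne0$ we have $\mathrm i^{-r}\sigma^{(r)}(\delta)=\int_1^\infty t^{r-\omega}e^{\mathrm i\delta t}dt$. Up to a function continuous at $0$, this equals
$$
\begin{cases}\sqrt\pi\,e^{\mathrm i\pi\operatorname{sgn}(\delta)/4}\,|\delta|^{-1/2}&\text{if }\omega-r=\frac12,\\[2pt] -\log|\delta|+\frac{\mathrm i\pi}2\operatorname{sgn}\delta&\text{if }\omega-r=1.\end{cases}
$$
In both cases $\delta\,\sigma^{(r)}(\delta)\to0$, while neither the even part nor the odd part of $\sigma^{(r)}$ has a finite limit at $0$.

Differentiating (10) $r$ times shows that $c_+(0)\sigma^{(r)}(\delta)+(-1)^rc_-(0)\sigma^{(r)}(-\delta)$ has a finite limit at $0$. Taking even and odd parts gives $c_+(0)=c_-(0)=0$. As $a_1,\dots,a_n>0$ were arbitrary, $f$ vanishes on the hyperplane $\lambda=0$. ∎

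**Lemma 7.** *Let $d\ge0$. If $\Phi_d(f)$ is $C^\infty$ on $\mathbb R_{>0}^I$, then $f=0$.*

*Proof.* Take a counterexample $(d,f)$ with $\deg f$ minimal. By Lemma 6, $f=\mathrm i\lambda g$ with $g\neq0$. The operator $W+d+1$ multiplies each monomial by a positive integer. So $(W+d+1)g$ is nonzero and has smaller degree than $f$. By (9), its image under $\Phi_{d+1}$ is smooth. This contradicts minimality. ∎

Now suppose that $P\,\mathrm m(L)+\sum_{|S|\text{ odd}}P_Sv_S=0$ identically, with $P,P_S\in\mathbb C[u]$. Replacing $a$ by $ya$ adds $\log y$ to $\mathrm m(L)$ and multiplies $v_S$ by $y^{|S|-1}$. Since $\log y$ is not a rational function of $y$, we get $P=0$.

Put $f=\sum P_Sa_S$. By Lemma 5, $\Phi_{-1}(f)=\mathrm i\sum P_Sv_S=0$. By Lemma 6, $f=\mathrm i\lambda g$, and then (9) gives $\Phi_0(Wg)=g_\emptyset$. By Lemma 7, $Wg=0$, and so also $g_\emptyset=0$. Thus $g=0$, and every $P_S$ vanishes. ∎

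## 6. Proof of Theorem 4

Put $y=\log k$. We work with distributions $T$ in $y$ whose support is bounded above and for which $e^{cy}T$ is tempered for some $c$. Such a $T$ is determined by its Laplace transform $\widehat T(s)=\langle T,e^{sy}\rangle$ for large $\operatorname{Re}s$. The operator $\vartheta=-d/dy$ multiplies the transform by $s$. Multiplication by $k^{\pm2}$ replaces $s$ by $s\pm2$.

Let $V(s)$ and $V_{\mathbb D}(s)$ be the means of $Y^s$ over $\mathbb T^n$ and $\mathbb D^n$. By the one-variable evaluations (see [LR] and [LNRR, §2]),
$$
V(s)=\frac{\Gamma(1+s)^n}{\Gamma(1+s/2)^{2n}},\qquad V_{\mathbb D}(s)=\frac{\Gamma(2+s)^n}{\Gamma(2+s/2)^{2n}} .
$$
Consequently
$$
V(s+2)=\tau(s)V(s),\qquad V_{\mathbb D}(s)=\frac{\tau(s)}{(s+2)^n}V(s).\tag{11}
$$

By Fubini's theorem, $\widehat\Lambda_j=V(s)/s^{j+1}$ for $j\ge0$. With distributional derivatives, the same holds for all $j\in\mathbb Z$. The first identity in (11) then says that
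$$
k^2\vartheta^n\Lambda_{-1}=4^n(1+\vartheta)^n\Lambda_{-1}.
$$
This is a hypergeometric equation whose only singular point in $k>0$ is $k=2^n$. So every $\Lambda_j$ is smooth on $0<k<2^n$, and it suffices to prove the theorem as an identity of distributions.

Put $g(w)=w+\frac12-\frac12e^{2w}$ for $w>0$, and $g(w)=0$ otherwise. Integrate over $z$ using (1), and note that $V_{\mathbb D}(2)=(3/2)^n$. This gives
$$
h:=\mathrm m_{\mathbb D}(Q)-\log k+\frac12-\frac{(3/2)^n}{2k^2}=\frac1{\pi^n}\int_{\mathbb D^n}g(\log Y-y)\,dA .
$$
For $k\ge2^n$ the right side vanishes and $\mathrm m(Q)=\log k$, which settles that case. In general,
$$
\widehat h=\phi(s)V_{\mathbb D}(s),\qquad \phi(s)=\frac1{s^2}+\frac1{2s}-\frac1{2(s-2)} .
$$

Near $s=-2$ we have $\phi(s)=\sum_{j\ge0}\gamma_j(s+2)^j$. We claim that
$$
\frac{\phi(s)\tau(s)}{(s+2)^n}=\frac1{s^2}+\frac1{2s}-\frac12\Big(\frac38\Big)^n\frac{s^n}{s-2}+\tau(s)\Theta(s+2)+\sum_{j=0}^{n-1}p_js^j.\tag{12}
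$$
Both sides are rational functions, so it suffices to compare them at their poles and at infinity.

- At $s=0$ the principal parts agree, because $\tau(s)/(s+2)^n=1+O(s^2)$.
- At $s=2$ both sides have a simple pole with residue $-\frac12(3/4)^n$.
- At $s=-2$ we have $\phi(s)(s+2)^{-n}-\Theta(s+2)=O((s+2)^n)$, which cancels the pole of $\tau$.
- At infinity both sides vanish, by the definition of the $p_j$.

Multiply (12) by $V(s)$. By (11), the left side becomes $\widehat h$, and
$$
\tau(s)\Theta(s+2)V(s)=(\Theta V)(s+2),\qquad \frac{s^nV(s)}{s-2}=\frac{4^n(s-1)^nV(s-2)}{s-2}.
$$
Inverting the transform term by term gives
$$
h=\Lambda_1+\frac12\Lambda_0-\frac{(3/2)^n}{2k^2}\sum_{j=0}^n\binom nj\Lambda_{-j}+k^2\sum_{j=0}^{2n-1}\gamma_j\Lambda_{n-1-j}+\sum_{j=0}^{n-1}p_j\Lambda_{-1-j}.
$$
Since $\Lambda_1=\mathrm m(Q)-\log k$, this is the stated formula. ∎

**Two checks.** For $n=1$ we have $p_0=-7/16$, $\Lambda_0=\frac2\pi\arccos\frac k2$ and $\Lambda_{-1}=2k/(\pi\sqrt{4-k^2})$. The result agrees with Theorem 1 for $(a,b,c)=(1,k,1)$.

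For $n=2$ we have $(\gamma_0,\dots,\gamma_3)=\left(\frac18,\frac5{32},\frac{17}{128},\frac{49}{512}\right)$, $p_0=-\frac{127}{64}$ and $p_1=-\frac{187}{128}$. In terms of the functions $F,G$ of [LNRR], $\Lambda_{-1}=kF(k)$ and $\Lambda_{-2}=16k\,(G(k)-F(k))/(16-k^2)$. Substitution gives exactly their formula for $(1+x)(1+y)+kz$.

## References

[Ba] A. Baker, *Transcendental Number Theory*, Cambridge University Press, 1975.

[Br] D. Broadhurst, *Bessel moments, random walks and Calabi–Yau equations*, preprint, 2009.

[BSV] J. M. Borwein, A. Straub, C. Vignat, *Densities of short uniform random walks in higher dimensions*, arXiv:1508.04729.

[K] J. C. Kluyver, *A local probability problem*, Nederl. Akad. Wetensch. Proc. 8 (1906).

[L] J. Lundqvist, *An explicit calculation of the Ronkin function*, arXiv:1306.6249.

[LNRR] M. N. Lalín, S. S. Nair, B. Ringeling, S. Roy, *Random walks through the areal Mahler measure: steps in the complex plane*, arXiv:2503.22536.

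[LR] M. N. Lalín, S. Roy, *Evaluations of the areal Mahler measure of multivariable polynomials*, arXiv:2306.15727.

[M] V. Maillot, *Géométrie d'Arakelov des variétés toriques et fibrés en droites intégrables*, Mém. Soc. Math. Fr. 80 (2000).

[P] I. E. Pritsker, *An areal analog of Mahler's measure*, Illinois J. Math. 52 (2008).

[TZ] Q. Tang, S. Zhang, *Integral representations and asymptotics for a family of areal Mahler measures*, arXiv:2608.01951.

[W] G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed., Cambridge University Press, 1944.
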